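# $q$-Selberg Integrals with Nested Blocks of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko evaluated the $q$-Selberg integral with an extra factor of Selberg type in one block of the variables. We give a product formula for any number of blocks, each with its own size and its own integer exponents at $0$ and $1$, under linear inequalities which we call nestedness. The proof rests on a reduction formula: on polynomials of bounded degree in the other variables, Kaneko's factor changes the base $q$ into $qt$. For $q=1$ we also prove a converse. A finite set of block types gives products of gamma functions for all multiplicities if and only if it can be arranged in a nested sequence.

## 1 Introduction

Selberg's integral [13] has several extensions in which some variables are treated differently from the others and the value is still a product of gamma functions. Here we place a number of them in one family and determine how far this family extends.

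Let $0<q<1$. We write $(x;q)_u=(x;q)_\infty/(xq^u;q)_\infty$ and $[m]_q!=\prod_{i=1}^m(1-q^i)/(1-q)$, and denote the $q$-gamma function by $\Gamma_q$. Put
$$W(z)=\prod_{i=1}^n z_i^{\alpha-1}\frac{(qz_i;q)_\infty}{(q^\beta z_i;q)_\infty}\prod_{i<j}z_i^{2k}\,(q^{1-k}z_j/z_i;q)_{2k}.$$
For $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$ and $k\in\mathbb Z_{\ge0}$, Habsieger [7] and Kadell [9] evaluated the Jackson integral
$$\int_{[0,1]^n}W\,d_qz=q^{\alpha k\binom n2+2k^2\binom n3}\prod_{i=1}^n\frac{\Gamma_q(1+ik)\Gamma_q(\alpha+(i-1)k)\Gamma_q(\beta+(i-1)k)}{\Gamma_q(1+k)\Gamma_q(\alpha+\beta+(n+i-2)k)}.\tag{1.1}$$
Kaneko [10, Theorem 7.3] showed that the integral remains a product when $W$ is multiplied by
$$\prod_{i>n_0}z_i(1-q^\beta z_i)\prod_{n_0<i<j}(z_i-q^{-k}z_j)(z_i-q^{k+1}z_j).\tag{1.2}$$

We divide the variables into blocks $I_1,\dots,I_p$ of sizes $n_1,\dots,n_p$ and give each block its own integer exponents. With $\Delta(z)=\prod_{i<j}(z_i-z_j)$, the $q=1$ form of our integral is
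$$\int_{[0,1]^n}\prod_{j=1}^p\Big(\Delta(z_{I_j})^2\prod_{i\in I_j}z_i^{u_j}(1-z_i)^{v_j}\Big)\prod_{i=1}^nz_i^{\alpha-1}(1-z_i)^{\beta-1}\,|\Delta(z)|^{2\gamma}\,dz.\tag{1.3}$$
We call $\tau_j=(n_j,u_j,v_j)$ the *type* of the $j$th block. A type $\tau=(m,u,v)$ has a third exponent $w=2-2m-u-v$, attached to the point $\infty$. Write
$$\tau\to\tau'\quad\text{if}\quad u'\ge u-1,\quad v'\ge v-1,\quad w'\ge w-1.$$
The sequence $\tau_1,\dots,\tau_p$ is *nested* if $\tau_i\to\tau_j$ for all $i<j$.

Theorem 4.2 evaluates a $q$-analogue of (1.3) as an explicit product for every nested sequence. Kaneko's integral is the case of one block of type $(n_1,1,1)$ followed by blocks of type $(1,0,0)$.

Theorem 6.1 shows that nestedness is the exact condition at $q=1$. For two blocks, (1.3) is a product of gamma functions only if the blocks are nested in some order. In general, a sequence which cannot be rearranged into a nested one contains two or three blocks whose integral is not such a product.

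The closest earlier results, besides [10], are the following.

- Blocks of size one with $u_j,v_j\in\{0,1\}$ give Aomoto's integral and its variants [1, Chapter 8], [2]. For $q$-analogues see [9, 14].
- The choice $u_j=n_1-n_j$, $v_j=0$ corresponds to the constant term conjectures of Baker and Forrester [4]. These were proved by Károlyi, Nagy, Petrov and Volkov [11] for one block of size greater than one, and by Zhou [15] for several. Huang, Jiang and Zhou [8] inserted Macdonald polynomials in the case of one block.
- For $q=1$ and one distinguished block, Bershtein, Feigin and Trufanov [5, Theorem 6.3] obtained a product formula with variable exponents from the coset construction. We claim no novelty for the evaluation in that case.
- Dunkl and Hanlon [6] treated several squared Vandermonde factors with the Gaussian weight.

Our main tool is the reduction formula of Theorem 3.2. We prove it by Aomoto's method of integration by parts, in the $q$-form used by Kadell, together with a residue identity. The change of base $q\mapsto qt$ is known from the factorization of Macdonald polynomials with prescribed symmetry [3]; see also [8]. The only evaluations we take from the literature are (1.1), Kaneko's theorem, and their $q=1$ forms.

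Section 2 characterizes the $q$-Selberg average by linear relations. Section 3 proves the reduction formula, and Section 4 iterates it. Section 5 treats $q=1$, including the first degree at which the reduction fails. The converse is proved in Section 6.

## 2 The $q$-Selberg average

Put $t=q^k$, $a=q^\alpha$, $b=q^\beta$ and $\langle f\rangle=\int fW\,d_qz\big/\int W\,d_qz$. For a set $I$ of consecutive indices define
$$U_If=\sum_{\pi\in\mathfrak S_I}\pi\Big(f\prod_{i<j,\ i,j\in I}\frac{z_i-tz_j}{z_i-z_j}\Big).$$

**Lemma 2.1.** *Let $f,g$ be polynomials. If $U_If=0$, then $\langle f\rangle=0$. Moreover $L=\langle\,\cdot\,\rangle$ satisfies*
$$L\big((tz_i-z_{i+1})g\big)=0\quad\text{if $g$ is symmetric in }z_i,z_{i+1},\tag{2.1}$$
$$L\big((1-z_1)f(z_1,\dots,z_n)\big)=at^{n-1}L\big((1-bz_n)f(qz_n,z_1,\dots,z_{n-1})\big).\tag{2.2}$$

*Proof.* The factor of $W$ belonging to a pair $i<j$ is $\prod_{l=1-k}^k(z_i-q^lz_j)$. This is $(z_i-tz_j)/(z_i-z_j)$ times a symmetric polynomial in $z_i,z_j$. Since $I$ is an interval, the symmetrization of $fW$ over $\mathfrak S_I$ is a multiple of $U_If$. This gives the first assertion, and (2.1) follows by taking $I=\{i,i+1\}$.

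The left integrand in (2.2) vanishes at $z_1=1$, so we may substitute $(qz_n,z_1,\dots,z_{n-1})$ for $(z_1,\dots,z_n)$ in the Jackson sum. It remains to observe that
$$q(1-qz_n)W(qz_n,z_1,\dots,z_{n-1})=at^{n-1}(1-bz_n)W(z).\qquad\square$$

Let $P_{n,D}$ be the space of polynomials in $n$ variables of degree at most $D$ in each variable. Let $\mathbb F=\mathbb Q(q,t,a,b)$, with independent indeterminates $q,t,a,b$.

**Lemma 2.2.** *There are $c_\mu\in\mathbb F$, whose denominators are products of factors $1-abq^it^j$ with $i,j\ge0$, having the following property. If a linear form $L$ on $P_{n,D}$ satisfies (2.1) and (2.2) whenever the arguments lie in $P_{n,D}$, then $L(z^\mu)=c_\mu L(1)$.*

*Proof.* We use induction on the norm $\sum\mu_i^2$, and write $\equiv$ for equality modulo values of $L$ on monomials of smaller norm.

If $\mu_i>\mu_{i+1}$, apply (2.1) to the symmetrization of $z^\mu/z_i$ in $z_i,z_{i+1}$. It shows that interchanging $\mu_i$ and $\mu_{i+1}$ multiplies $L(z^\mu)$ by $t$, up to $\equiv$. So it suffices to treat a partition $\lambda\ne0$.

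Take $f=z^\lambda/z_1$ in (2.2), and put $e=\#\{i:\lambda_i<\lambda_1\}$. Then
$$L(z^\lambda)\equiv abq^{\lambda_1-1}t^{n-1}L\big(z^{(\lambda_2,\dots,\lambda_n,\lambda_1)}\big)\equiv abq^{\lambda_1-1}t^{n-1+e}L(z^\lambda).$$
This determines $L(z^\lambda)$. $\square$

We may therefore regard the average as the linear form $\langle z^\mu\rangle_{q,a,b}=c_\mu$ on $\mathbb F[z]$. The parameter $t$ and the number of variables are suppressed. The points $(q,q^k,q^\alpha,q^\beta)$ are Zariski dense, so Lemma 2.1 holds over $\mathbb F$.

Shifting $\alpha$ and $\beta$ in (1.1) gives, for $u,v\in\mathbb Z$,
$$\Big\langle f\prod_{i=1}^nz_i^u(bz_i;q)_v\Big\rangle_{q,a,b}=\sigma_n(u,v;q,a,b)\,\langle f\rangle_{q,aq^u,bq^v},\tag{2.3}$$
provided both arguments are polynomials. Here
$$\sigma_n(u,v;q,a,b)=t^{u\binom n2}\prod_{i=0}^{n-1}\frac{(at^i;q)_u(bt^i;q)_v}{(abt^{n+i-1};q)_{u+v}}.$$

## 3 Reduction formula

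For $x=(x_1,\dots,x_m)$ and $Q\in\mathbb F$ put
$$F_m(x;Q)=\prod_{i<j}(x_i-t^{-1}x_j)(x_i-Qx_j),\qquad K_m(x;b,Q)=F_m(x;Q)\prod_{i=1}^mx_i(1-bx_i).$$
We often write $K_m(x)$. For $Q=qt$ this is the factor (1.2). The identity $\sum_\pi\pi\prod_{i<j}\frac{x_i-Qx_j}{x_i-x_j}=[m]_Q!$ [12, III (1.4)] gives
$$U_{\{1,\dots,m\}}F_m=[m]_Q!\,(-t)^{-\binom m2}\prod_{i\ne j}(x_i-tx_j).\tag{3.1}$$

The next lemma moves one variable across a block.

**Lemma 3.1.** *Let $I=\{1,\dots,m+1\}$ and let $h$ be a polynomial of degree at most $2m$. Then*
$$U_I\big(K_m(z_1,\dots,z_m)(1-bz_{m+1})h(z_{m+1})\big)=t^{-m}\,U_I\big((1-bz_1)h(tz_1)K_m(z_2,\dots,z_{m+1})\big).$$

*Proof.* Sum first over the permutations of the arguments of $K_m$, using (3.1). Then take out the symmetric factor
$$[m]_Q!\,(-t)^{-\binom m2}\prod_{i\in I}z_i(1-bz_i)\prod_{i\ne j}(z_i-tz_j).$$
The assertion becomes
$$\sum_{i\in I}\frac{h(z_i)}{z_i\prod_{j\ne i}(z_j-z_i)(z_i-tz_j)}=t^{-m}\sum_{i\in I}\frac{h(tz_i)}{z_i\prod_{j\ne i}(z_i-z_j)(z_j-tz_i)}.$$
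This says that the residues of $h(\zeta)/\prod_{j\in I}(\zeta-z_j)(\zeta-tz_j)$ add up to zero. They do, because the function is $O(\zeta^{-2})$ at infinity. $\square$

**Theorem 3.2.** *Let $n=r+m$. For every $H\in P_{r,2m+1}$,*
$$\big\langle H(z_1,\dots,z_r)K_m(z_{r+1},\dots,z_n)\big\rangle_{q,a,b}=\big\langle K_m(z_{r+1},\dots,z_n)\big\rangle_{q,a,b}\;\langle H\rangle_{qt,a,b},$$
*where the last average is in $r$ variables.*

*Proof.* Denote the left side by $L(H)$. It satisfies (2.1).

Suppose $(1-z_1)f\in P_{r,2m+1}$, so that $f$ has degree at most $2m$ in its first argument. By (2.2) in $n$ variables,
$$L\big((1-z_1)f\big)=at^{n-1}\big\langle K_m(z_r,\dots,z_{n-1})(1-bz_n)f(qz_n,z_1,\dots,z_{r-1})\big\rangle_{q,a,b}.$$
Apply Lemmas 3.1 and 2.1 with $I=\{r,\dots,n\}$ and $h(\zeta)=f(q\zeta,z_1,\dots,z_{r-1})$. The right side becomes
$$at^{r-1}L\big((1-bz_r)f(qtz_r,z_1,\dots,z_{r-1})\big).$$
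This is (2.2) in $r$ variables with $qt$ in place of $q$. Lemma 2.2 completes the proof. $\square$

The constant is supplied by Kaneko's theorem. Put $\{x\}_m=\prod_{0\le i\le j<m}(1-xq^it^j)$ and
$$\kappa_{m,r}(q,a,b)=q^{2\binom m3}t^{4\binom m3+rm^2}(qta)^{\binom m2}\frac{\{qt^{r+2}\}_{m-1}\{at^r\}_m\{bt^r\}_m\{abt^{r-1}\}_m}{\{abt^{2r-1}\}_{2m}}.$$

**Proposition 3.3** (Kaneko). *For $m\ge1$ and $n=r+m$,*
$$\big\langle K_m(z_{r+1},\dots,z_n;b,Q)\big\rangle_{q,a,b}=[m]_Q!\,\kappa_{m,r}(q,a,b).$$

*Proof.* For $m\ge2$ and $Q=qt$ this is [10, (7.2)] divided by (1.1), extended to $\mathbb F$ by density. The dependence on $Q$ follows from (3.1) and Lemma 2.1.

For $m=1$ take $H=\prod_{i\le r}z_i(1-bz_i)$ in Theorem 3.2. By (2.3) we get
$$\langle K_1\rangle_{q,a,b}=\sigma_n(1,1;q,a,b)/\sigma_r(1,1;qt,a,b)=\kappa_{1,r}(q,a,b).\qquad\square$$

## 4 $q$-Selberg integral with nested blocks

Let $\tau_j=(n_j,u_j,v_j)$, $1\le j\le p$, be a nested sequence with $u_j,v_j\ge0$. In (1.3), nonnegativity can always be arranged by shifting $\alpha$ and $\beta$. Put
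$$N_j=n_j+\dots+n_p,\qquad N_{p+1}=0,\qquad n=N_1,\qquad I_j=\{N_{j+1}+1,\dots,N_j\}.$$
Thus $I_1$ consists of the last $n_1$ indices. Starting from $u_0=v_0=1$, $a_0=a$, $b_0=b$, define
$$q_j=qt^{j-1},\qquad a_j=a_{j-1}q_j^{\,u_j-u_{j-1}},\qquad b_j=b_{j-1}q_j^{\,v_j-v_{j-1}},$$
$$\psi_j(z)=\prod_{i=1}^j(b_{i-1}z;q_i)_{v_i-v_{i-1}},\qquad\phi_j(z)=(1-b_jz)\psi_j(z).$$
The function $\phi_j$ is our $q$-analogue of $(1-z)^{v_j}$. For example, $\phi_1(z)=(bz;q)_{v_1}$.

**Lemma 4.1.** *For $0\le j\le l\le p$, the quotient $\phi_l/\psi_j$ is a polynomial of degree $v_l-v_j+1$. In particular $\phi_l$ is a polynomial of degree $v_l$.*

*Proof.* Only polynomiality is in question. Fix $l$, put $\chi_j=\phi_l/\psi_j$, and descend on $j$. We have
$$\chi_l=1-b_lz,\qquad\chi_{j-1}=(b_{j-1}z;q_j)_{v_j-v_{j-1}}\,\chi_j.$$
The factor in front of $\chi_j$ is a polynomial unless $v_j=v_{j-1}-1$, when it equals $1/(1-b_jz)$. In that case $v_i\ge v_j$ for all $i>j$. This follows from nestedness if $j>1$, and from $v_i\ge0$ if $j=1$.

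If $v_j=\dots=v_l$, then $\chi_j=1-b_jz$. Otherwise let $i>j$ be the first index with $v_i>v_j$. Then $\chi_j=(b_jz;q_i)_{v_i-v_j}\chi_i$. In both cases $1-b_jz$ divides $\chi_j$. $\square$

**Theorem 4.2.** *For every nested sequence with $u_j,v_j\ge0$,*
$$\begin{aligned}&\Big\langle\prod_{j=1}^pF_{n_j}(z_{I_j};qt)\prod_{i\in I_j}z_i^{u_j}\phi_j(z_i)\Big\rangle_{q,a,b}\\&\qquad=\prod_{j=1}^p[n_j]_{qt}!\;\sigma_{N_j}(u_j-u_{j-1},v_j-v_{j-1};q_j,a_{j-1},b_{j-1})\;\kappa_{n_j,N_{j+1}}(q_j,a_j,b_j)\end{aligned}\tag{4.1}$$
*in $\mathbb F$. For $t=q^k$, $a=q^\alpha$, $b=q^\beta$ with $k\in\mathbb Z_{\ge0}$ and $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$, the Jackson integral of this polynomial against $W$ is therefore the product of the right sides of (4.1) and (1.1), apparent singularities being removable.*

*Proof.* For $0\le j\le p$ put
$$H_j=\prod_{l>j}F_{n_l}(z_{I_l};qt)\prod_{i\in I_l}z_i^{\,u_l-u_j+1}\frac{\phi_l(z_i)}{\psi_j(z_i)}.$$
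Then $H_0$ is the integrand and $H_p=1$. By nestedness and Lemma 4.1, $H_j$ is a polynomial in $N_{j+1}$ variables. For $j\ge1$, its degree in a variable of $I_l$ is at most
$$2(n_l-1)+(u_l-u_j+1)+(v_l-v_j+1)=2n_j+w_j-w_l\le2n_j+1.$$
The definitions give
$$H_{j-1}=H_j\,K_{n_j}(z_{I_j};b_j,qt)\prod_{i=1}^{N_j}z_i^{\,u_j-u_{j-1}}(b_{j-1}z_i;q_j)_{v_j-v_{j-1}}.$$
Apply (2.3) with parameters $(q_j,a_{j-1},b_{j-1})$. Then apply Theorem 3.2 and Proposition 3.3 with parameters $(q_j,a_j,b_j)$. This shows that $\langle H_{j-1}\rangle_{q_j,a_{j-1},b_{j-1}}$ equals the $j$th factor on the right of (4.1) times $\langle H_j\rangle_{q_{j+1},a_j,b_j}$. Taking $j=1,\dots,p$ proves the theorem. $\square$

**Remark 4.3.**

1. Blocks of arbitrary sizes with $u_j,v_j\in\{0,1\}$ are nested once they are ordered by increasing $w_j$. In particular one may insert any number of Kaneko's factors. If $n_1\ge\dots\ge n_p$, and the blocks are placed from right to left after $n_0$ further variables, then
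$$\Big\langle\prod_{j=1}^pK_{n_j}(z_{I_j};b,qt)\Big\rangle_{q,a,b}=\prod_{j=1}^p[n_j]_{qt}!\;\kappa_{n_j,\,n_0+n_{j+1}+\dots+n_p}(qt^{j-1},a,b).$$
2. If $n_1\ge\dots\ge n_p$, the types $(n_j,n_1-n_j,0)$ are nested and all $\phi_j=1$. We obtain the integral form of the theorems of [11, 15], with the components arranged by size. These therefore follow from Kaneko's theorem by way of Theorem 3.2.
3. The substitution $z_i\mapsto bz_{n+1-i}$ turns (2.1) and (2.2) into the same relations for $(q^{-1},t^{-1},a^{-1},b^{-1})$. So (4.1) has a mirror image, which extends Kaneko's second integral [10, (7.4)].

## 5 The case $q=1$

From now on $\langle f\rangle$ is the mean of $f$ with respect to the Selberg density $\prod z_i^{\alpha-1}(1-z_i)^{\beta-1}|\Delta(z)|^{2\gamma}$ on $[0,1]^n$, where $\alpha,\beta,\gamma>0$. Let $R(\tau_1,\dots,\tau_p)$ be the quotient of (1.3) by Selberg's integral. We put
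$$s=\alpha+\beta,\qquad\omega(z)=z(1-z),\qquad K_m(x)=\Delta(x)^2\prod_i\omega(x_i).$$
Primes denote the parameters $(\alpha',\beta',\gamma')=(\alpha,\beta,\gamma)/(1+\gamma)$, their sum $s'=\alpha'+\beta'$, and the corresponding mean.

Let $(x)_u=\Gamma(x+u)/\Gamma(x)$ and $[x]_m=\prod_{0\le i\le j<m}(x+i+j\gamma)$. The factor $\sigma_n$ in (2.3) is replaced by
$$\bar\sigma_n(u,v;\alpha,\beta,\gamma)=\prod_{i=0}^{n-1}\frac{(\alpha+i\gamma)_u(\beta+i\gamma)_v}{(s+(n+i-1)\gamma)_{u+v}}.$$
In $r+m$ variables the mean $\langle K_m\rangle$ equals
$$\bar\kappa_{m,r}(\alpha,\beta,\gamma)=m!\,\frac{[1+(r+2)\gamma]_{m-1}[\alpha+r\gamma]_m[\beta+r\gamma]_m[s+(r-1)\gamma]_m}{[s+(2r-1)\gamma]_{2m}}.$$
This is [10, (7.7)] for $m\ge2$. For $m=1$ it follows from Proposition 5.1 below, as in the proof of Proposition 3.3.

Let $\pi_{1j}$ interchange $z_1$ and $z_j$, and define
$$\mathcal T_\epsilon G=\epsilon\,\omega(z_1)\partial_1G+\big(\alpha(1-z_1)-\beta z_1\big)G+\gamma\sum_{j\ge2}\frac{(1-\pi_{1j})(\omega(z_1)G)}{z_1-z_j}.$$
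Integration by parts gives $\langle\mathcal T_1G\rangle=0$, and likewise $\langle\mathcal T_{1+\gamma}G\rangle'=0$.

Let $L$ be a symmetric linear form. In the notation of the proof of Lemma 2.2,
$$L\big(\mathcal T_\epsilon(z^\lambda/z_1)\big)\equiv-\big(s+(\lambda_1-1)\epsilon+(n-1+e)\gamma\big)L(z^\lambda).\tag{5.1}$$
Hence, when these coefficients are nonzero, a symmetric form on $P_{n,D}$ which kills $\mathcal T_\epsilon G$ for all $z_1G\in P_{n,D}$ is determined by $L(1)$. Together with the shift by $\bar\sigma_n$, this also shows that $R$ is a rational function of $\alpha,\beta,\gamma$.

**Proposition 5.1.** *Split the $n=r+m$ variables into $y=(y_1,\dots,y_r)$ and $x=(x_1,\dots,x_m)$, and put*
$$\mathcal E(H)=\langle H(y)K_m(x)\rangle-\langle K_m(x)\rangle\langle H\rangle'.$$
*Then $\mathcal E$ vanishes on $P_{r,2m+1}$. For $H_1(y_2,\dots,y_r)\in P_{r-1,2m+1}$,*
$$\mathcal E(y_1^{2m+2}H_1)=-\frac{\gamma}{(m+1)Z}\langle H_1K_{m+1}(y_1,x)\rangle,\qquad Z=s+2m+1+(2n-1)\gamma.\tag{5.2}$$

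*Proof.* Let $G\in P_{r,2m+1}$, and let $G_*$ be its coefficient of $y_1^{2m+1}$. Write $(\zeta_0,\dots,\zeta_m)=(y_1,x)$ and regard $G$ as a function of its first argument. Summing the residues of $G(\zeta)/\prod_i(\zeta-\zeta_i)^2$ gives
$$\sum_{i=0}^m\frac{\partial_1G(\zeta_i)-2G(\zeta_i)\sum_{j\ne i}(\zeta_i-\zeta_j)^{-1}}{\prod_{j\ne i}(\zeta_i-\zeta_j)^2}=G_*.$$
Multiply by $K_{m+1}(y_1,x)$ and take the mean. The $m+1$ terms contribute equally, so
$$\Big\langle K_m\,\omega(y_1)\Big(\partial_1G-2G\sum_j\frac1{y_1-x_j}\Big)\Big\rangle=\frac{\langle G_*K_{m+1}\rangle}{m+1}.$$
The $y_1$-derivative of $\omega(y_1)GK_m$ times the density integrates to zero. Using the last formula to eliminate the terms with $1/(y_1-x_j)$, we obtain
$$\mathcal E(\mathcal T_{1+\gamma}G)=\langle K_m\,\mathcal T_{1+\gamma}G\rangle=\frac{\gamma}{m+1}\langle G_*K_{m+1}\rangle,$$
where $\mathcal T$ acts on the variables $y$ only.

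The right side vanishes if $G_*=0$. Since $\mathcal E$ is symmetric and $\mathcal E(1)=0$, the first assertion follows from (5.1).

Now take $G=y_1^{2m+1}H_1$. Modulo $P_{r,2m+1}$, the polynomial $\mathcal T_{1+\gamma}G$ equals
$$-\Big(s+(2m+1)(1+\gamma)+\gamma\sum_{j=2}^r(1+\pi_{1j})\Big)y_1^{2m+2}H_1.$$
Hence $\mathcal E(\mathcal T_{1+\gamma}G)=-Z\,\mathcal E(y_1^{2m+2}H_1)$, which proves (5.2). $\square$

Taking $H_1=1$ shows that the degree bound $2m+1$ cannot be raised. The iteration in the proof of Theorem 4.2 now gives the following formula.

**Corollary 5.2.** *Put $\epsilon_j=1+(j-1)\gamma$, $\alpha_0=\alpha$ and $\alpha_j=\alpha_{j-1}+(u_j-u_{j-1})\epsilon_j$. Define $\beta_j$ from $\beta$ and the $v_j$ in the same way. For every nested sequence,*
$$R(\tau_1,\dots,\tau_p)=\prod_{j=1}^p\bar\sigma_{N_j}\Big(u_j-u_{j-1},v_j-v_{j-1};\frac{\alpha_{j-1}}{\epsilon_j},\frac{\beta_{j-1}}{\epsilon_j},\frac\gamma{\epsilon_j}\Big)\,\bar\kappa_{n_j,N_{j+1}}\Big(\frac{\alpha_j}{\epsilon_j},\frac{\beta_j}{\epsilon_j},\frac\gamma{\epsilon_j}\Big).\tag{5.3}$$

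## 6 Necessity of the nesting condition

We say that a rational function of $\alpha,\beta,\gamma$ *splits* if it is a product of integer powers of affine linear forms. The integral (1.3) is a quotient of products of gamma functions of affine linear forms exactly when $R$ splits. Indeed, Selberg's integral is such a quotient, $\ell=\Gamma(\ell+1)/\Gamma(\ell)$, and the zeros and poles of such a quotient lie on planes.

**Theorem 6.1.** *The function $R(\tau_1,\tau_2)$ splits if and only if $\tau_1\to\tau_2$ or $\tau_2\to\tau_1$. For a finite set $\mathcal B$ of types, the following are equivalent:*

*(a) the elements of $\mathcal B$ can be arranged in a nested sequence;*

*(b) $R(\tau_1,\dots,\tau_p)$ splits for all $p$ and all $\tau_1,\dots,\tau_p\in\mathcal B$;*

*(c) the statement in (b) holds for $p\le3$.*

We begin with two lemmas.

**Lemma 6.2.** *Whether $R$ splits is unaffected by adding one integer to all $u_j$ or to all $v_j$, and by permuting the letters $u,v,w$ in all types at once.*

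*Proof.* The first operation shifts $\alpha$ or $\beta$ and multiplies $R$ by a factor $\bar\sigma_n$. The substitution $z\mapsto1-z$ interchanges $u$ and $v$.

To interchange $u$ and $w$, we may assume $u_j,v_j\ge0$. For $\beta,\gamma>0$ and $\alpha\ll0$, the mean over $[1,\infty)^n$ also kills $\mathcal T_1G$ for $G$ of bounded degree. By (5.1) it is given by the same rational function $R$. The substitution $z\mapsto1/z$ turns this mean into $\pm R$ for the types $(n_j,w_j,v_j)$, with $\alpha$ replaced by $1-s-2(n-1)\gamma$. $\square$

Fix a generic $\gamma>0$, put $\alpha=M\xi$ and $\beta=M(1-\xi)$ with $0<\xi<1$, and let $M\to\infty$. We use Laplace's method. In the variables $(z_i-\xi)\sqrt{M/\omega(\xi)}$, the normalized Selberg density tends to the Gaussian density weighted by $|\Delta|^{2\gamma}$, and all moments converge. The region away from $(\xi,\dots,\xi)$ contributes an exponentially small amount. In particular
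$$R(\tau_1,\dots,\tau_p)\sim c\prod_{j=1}^p\Big(\frac{\omega(\xi)}M\Big)^{\binom{n_j}2}\big(\xi^{u_j}(1-\xi)^{v_j}\big)^{n_j},\tag{6.1}$$
with $c>0$ independent of $\xi$.

**Lemma 6.3.** *If $\Theta$ splits and tends to $1$, then the coefficient of $M^{-j}$ in $\log\Theta$ is a linear combination of $1$ and functions $(\xi-\xi_0)^{-j}$.*

*Proof.* Each nonconstant factor has the form $M\ell(\xi)+c$ with $\ell$ affine. Expand $\log\big(1+c/(M\ell(\xi))\big)$. $\square$

**Proposition 6.4.** *If neither $\tau_1\to\tau_2$ nor $\tau_2\to\tau_1$, then $R(\tau_1,\tau_2)$ does not split.*

*Proof.* By Lemma 6.2 we may take $\tau_1=(m,1,1)$ and $\tau_2=(r,A,B)$ with $m\ge r$. Put
$$d=m-r+2,\qquad C=2d-1-A-B.$$
Then $\tau_1\to\tau_2$ means $A,B,C\ge0$, and permuting $u,v,w$ permutes $A,B,C$. So we may assume $A\le-1$. Let
$$h(y)=y^A(1-y)^B,\qquad H=\Delta(y)^2\prod_{i=1}^rh(y_i),\qquad\Pi=\langle K_m\rangle\langle H\rangle'.$$
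Then $R=\Pi+\mathcal E(H)$, and $\Pi$ splits by Corollary 5.2 with $p=1$. Suppose that $R$ splits.

*Step 1: $(A,B,C)=(-1,d,d)$.* Let $h_0$ be the Taylor polynomial of $h$ at $\xi$ of degree $2d-1$. Near $(\xi,\dots,\xi)$,
$$H=\Delta(y)^2\Big(\prod_ih_0(y_i)+\frac{h(\xi)^{r-1}h^{(2d)}(\xi)}{(2d)!}\sum_i(y_i-\xi)^{2d}+O\Big(\sum_i|y_i-\xi|^{2d+1}\Big)\Big).$$
The first term lies in $P_{r,2m+1}$ and is killed by $\mathcal E$. The last contributes $\Pi\cdot O(M^{-d-1/2})$. For the middle term, note that
$$\Delta(y)^2(y_1-\xi)^{2d}-y_1^{2m+2}\Delta(y_2,\dots,y_r)^2\in P_{r,2m+1}.$$
Thus (5.2) and (6.1) give
$$\frac R\Pi=1-c\,M^{-d}\,\frac{\omega(\xi)^dh^{(2d)}(\xi)}{h(\xi)}+O(M^{-d-1/2}),$$
with $c>0$ independent of $\xi$.

The function $\omega^dh^{(2d)}/h$ has no finite poles other than $0$ and $1$. By Lemma 6.3 it is a linear combination of $1$, $\xi^{-d}$ and $(1-\xi)^{-d}$. Put $\rho=\xi/(\xi-1)$ and use Leibniz's rule. The condition becomes
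$$\sum_{i=0}^{2d}\binom A{2d-i}\binom Bi\rho^i=c_1(1-\rho)^d+c_2\rho^d+c_3\rho^d(1-\rho)^d.$$
Here $c_1=\binom A{2d}\ne0$. The coefficient of $\rho$ gives $2dB/(B+C)=d$. Hence $B=C$, and $B\ge d$ because $B+C\ge2d$.

If $d\ge3$, the coefficient of $\rho^2$ gives $(2d-1)(B-1)=(d-1)(2B-1)$, so $B=d$.

If $d=2$, the coefficients of $\rho^3$ and $\rho^4$ give $A\binom B3=-2\binom B4$. Since $A=3-2B$, this is impossible for $B\ge3$. So again $B=d$.

For $d=2$, the values $(A,B,C)=(-1,2,2)$ imply $\tau_2\to\tau_1$, contrary to hypothesis. We are left with $d\ge3$.

*Step 2: the remaining case.* By Lemma 6.2 we may now take $(A,B,C)=(d,d,-1)$, so that $h=\omega^d$. Put $H_1=\Delta(y_2,\dots,y_r)^2\prod_{i\ge2}h(y_i)$. The coefficient of $y_1^{2m+2}$ in $H$ is $(-1)^dH_1$, and $H_1\in P_{r-1,2m}$. Proposition 5.1, applied with $m$ and then with $m+1$, gives
$$R=\Pi-\frac{(-1)^dr\gamma}{(m+1)Z}\,\bar\kappa_{m+1,r-1}\langle H_1\rangle'.$$

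We shall use the identities
$$\frac{[x-\gamma]_{m+1}}{[x]_m}=\prod_{i=0}^m\big(x-\gamma+i(1+\gamma)\big),\qquad\frac{[x]_{m+1}}{[x]_m}=(x+m\gamma)_{m+1}.\tag{6.2}$$
Put
$$X=s'+(r-2)\gamma',\qquad Y=s'+(2r-3)\gamma',\qquad E=(\alpha'+(r-1)\gamma')_{m+1}(\beta'+(r-1)\gamma')_{m+1}.$$
The first identity in (6.2) gives
$$\frac{\bar\kappa_{m+1,r-1}}{\bar\kappa_{m,r}}=(m+1)(1+r\gamma')_m\frac{E\,(X)_{m+1}}{(Y)_{2m+2}(Y+\gamma')_{2m+1}}.$$
The means $\langle H\rangle'$ and $\langle H_1\rangle'$ are quotients of Selberg integrals with parameters $(\alpha'+d,\beta'+d,\gamma'+1)$ and $(\alpha',\beta',\gamma')$. Hence
$$\frac{\langle H\rangle'}{\langle H_1\rangle'}=r(1+r\gamma')_{r-1}\frac{E\,(X)_{m+d}}{(Y)_{2m+1}(Y+\gamma')_{2m+2}}.$$
With $\zeta=Z/(1+\gamma)=Y+\gamma'+2m+1$, these formulas combine to
$$\frac R\Pi=1-\frac{\Psi(0)}{\Psi(\zeta)},\qquad\Psi(\zeta)=(\zeta-\gamma')\prod_{i=r}^m(\zeta-r\gamma'-i).$$

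The passage to primed parameters is projective, so it preserves splitting. Thus $\Psi(\zeta)-\Psi(0)$ is a product of $d$ factors $\zeta-c_i-c_i'\gamma'$. Setting $\gamma'=0$ shows that the $c_i$ are the distinct real numbers $0,r,\dots,m$. By complex conjugation the $c_i'$ are real too.

Now take the homogeneous part of top degree. It shows that $f(\zeta)-f(0)$ has $d$ real roots, counted with multiplicity, where $f(\zeta)=(\zeta-1)(\zeta-r)^{d-1}$. But $f(\zeta)f(0)\le0$ on $[1,r]$, and $f'$ does not vanish on $(-\infty,1)$ or on $(r,\infty)$. So there are at most two real roots, both simple. This contradicts $d\ge3$. $\square$

One further obstruction involves three blocks, any two of which can be nested.

**Proposition 6.5.** *For $\tau_1=(m,1,1)$, $\tau_2=(m,0,3)$ and $\tau_3=(m,2,2)$, the function $R(\tau_1,\tau_2,\tau_3)$ does not split.*

*Proof.* Let $H$ be the factor belonging to the last two blocks. It has degree $2m+1$ in the variables of $I_2$ and $2m+2$ in those of $I_3$. Its leading coefficient in a variable of $I_3$ is the factor belonging to the types $(m,0,3)$ and $(m-1,2,2)$. By Proposition 5.1,
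$$R=\Pi-\frac{m\gamma}{(m+1)Z}\,\widetilde\Pi.$$
Here $\Pi=\langle K_m\rangle\langle H\rangle'$ is the right side of (5.3) for $\tau_1,\tau_2,\tau_3$, because $\tau_2\to\tau_3$. Likewise $\widetilde\Pi$ is the right side of (5.3) for the nested sequence $(m+1,1,1)$, $(m,0,3)$, $(m-1,2,2)$. An empty block is omitted.

Write $(x|\epsilon)_e=\epsilon^e(x/\epsilon)_e$, and put $X=\alpha_1+(2m-1)\gamma$ and $Y=\alpha_2+(m-1)\gamma$. Consider the factors of $\widetilde\Pi/\Pi$ which involve $\alpha$ but not $\beta$. By (6.2), the contributions of $j=1,2,3$ are, up to functions of $\gamma$,
$$(X|\epsilon_2)_{m+1},\qquad\frac{(Y|\epsilon_3)_m}{(X|\epsilon_2)_{m+u_2-u_1}},\qquad\frac1{(Y|\epsilon_3)_{m+u_3-u_2}}.$$
The same holds for $\beta$, with the $v_j$ in place of the $u_j$. Inserting $u=(1,0,2)$ and $v=(1,3,2)$, we find
$$\frac R\Pi=1+g(s)\,\frac{\alpha+m+(3m-1)\gamma}{\alpha+m+3m\gamma}\cdot\frac{\beta+m+1+(3m-1)\gamma}{\beta+m+1+3m\gamma},$$
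where $g$ is a rational function of $s$ and $\gamma$.

By (6.1), $\widetilde\Pi/\Pi$ has exact order $M^{-1}$. Hence $g(M)\sim cM^{-2}$ with $c\ne0$. The coefficient of $M^{-3}$ in $\log(R/\Pi)$ is therefore a constant minus $c\gamma\big(\xi^{-1}+(1-\xi)^{-1}\big)$. By Lemma 6.3, $R/\Pi$ does not split. $\square$

*Proof of Theorem 6.1.* The assertion about two blocks follows from Corollary 5.2 and Proposition 6.4. Since $\tau\to\tau$ and $R$ does not depend on the order of the blocks, (a) implies (b). Clearly (b) implies (c).

Assume (c). Then any two types in $\mathcal B$ are related by an arrow in at least one direction.

Suppose $\tau$ has larger size than $\tau'$ and $\tau'\to\tau$. The vector $(u-u',v-v',w-w')$ has entries at least $-1$ and an even sum which is at most $-2$. So it is a permutation of $(-1,-1,0)$, and $\tau\to\tau'$ holds as well. We may therefore list the types by decreasing size, and it remains to order those of equal size.

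For equal sizes, write $\tau\Rightarrow\tau'$ if $\tau\to\tau'$ but not $\tau'\to\tau$. This means that $(u'-u,v'-v,w'-w)$ is a permutation of $(2,-1,-1)$. Suppose $\tau\Rightarrow\tau'\Rightarrow\tau''$. If the two permutations coincide, then $\tau$ and $\tau''$ are unrelated, which is impossible. If they differ, Lemma 6.2 transforms the triple into that of Proposition 6.5, contrary to (c). So there is no such chain.

Within each size, list first those $\tau$ for which $\tau\Rightarrow\tau'$ for some $\tau'\in\mathcal B$. The resulting sequence is nested. $\square$

Applying the theorem to $\mathcal B=\{(m,u,v),(1,0,0)\}$ determines how far the exponents in Kaneko's integral can be varied.

**Corollary 6.6.** *Let $m\ge2$ and $u,v\in\mathbb Z$. The Selberg integral in $n_0+m$ variables with the extra factor $\Delta(x)^2\prod_{i=1}^mx_i^u(1-x_i)^v$ in $m$ of them is a product of gamma functions for every $n_0$ if and only if*
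$$u\le1,\qquad v\le1,\qquad u+v\ge1-2m.$$

Kaneko's case is the vertex $(1,1)$ of this triangle.

**Remark 6.7.** For $p\ge3$, Theorem 6.1 classifies sets of types rather than individual integrals. We have not excluded that $R$ splits for some particular sequence although it fails to split for a subsequence. We expect that this does not happen.
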